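# BOUNDS ON BARYON NUMBER TRANSFER IN HADRONIC INTERACTIONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The strength of baryon number transfer over large rapidity distances is a fitted parameter in the Quark-Gluon String Model and in later Regge descriptions of the string junction. We prove that, in a multi-Regge chain with arbitrary exchanged states, intercepts and couplings, it is bounded by the difference of the $\bar pp$ and $pp$ cross sections and the central density of antibaryons. The bound is sharp. For each Regge pole there is also an equality, which relates the strength to the tail of the baryon balance function. With quasi-eikonal absorption we estimate $\varepsilon\lesssim0.11$ for $\alpha_{SJ}=0.5$, without using data on the baryon asymmetry. The net baryon yield in $pp$ collisions at RHIC is about 60% of the maximum allowed. It requires at least $(7\pm3)\%$ of the central antibaryon number to be compensated more than 2.6 rapidity units away.

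## 1. INTRODUCTION

In the Quark-Gluon String Model (QGSM) and the Dual Parton Model [1], an inelastic event is built from chains of secondaries. The number of chains follows from the AGK cutting rules [2], and the probability of moving a quantum number along a chain is governed by a Regge intercept. The carrier of baryon number is taken to be the string junction (SJ) [3].

Arakelyan, Capella, Kaidalov and Shabelski [4] described net baryon production in $pp$, $\pi p$ and $\gamma p$ collisions by an SJ term with intercept $\alpha_{SJ}=0.5$ and a free strength $\varepsilon$. Most of their data preferred $\varepsilon=0.05$, while the ISR data and the preliminary H1 asymmetry [5] preferred $\varepsilon=0.2$. They also left open a component with $\alpha_{SJ}\approx1$.

Much more is now known about the intercept. The ALICE ratios are described by $\alpha_{SJ}\approx0.5$ and disfavour a contribution which does not fall with the rapidity distance [6]. STAR has measured the transfer in photonuclear and isobar collisions [7]. Frenklakh, Kharzeev, Rossi and Veneziano [8] estimated the effect of correlations between strings and obtained $\alpha_{SJ}\approx0.26$–$0.5$. The same intercept is expected to set the range of baryon-antibaryon correlations [8, 9].

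The strength is still taken from the net baryon data. This was so in Kharzeev's Mueller-Regge analysis [10], and it is so in the recent description of the RHIC results [11], where a junction cross section of 28 mb is tuned to the yield. The work closest to ours is that of Kopeliovich and collaborators [12]. They connected the transfer with $\bar pp$ annihilation in a parton picture and estimated it in specific perturbative models. However, annihilation has been measured only at low energies, and its relation to $\Delta\sigma=\sigma_{tot}^{\bar pp}-\sigma_{tot}^{pp}$ is disputed [3, 12, 13].

Here we derive exact relations between the transfer, the cross section difference and central pair production. They hold for any number of Regge poles with any intercepts, and they do not identify $\Delta\sigma$ with annihilation.

The tools are old: the Chew-Pignotti chain [14], its Mueller representation [15], and the sum rules for conserved charges [16]. One step uses a Cauchy-Schwarz argument familiar from speed limits for Markov processes [17]. To our knowledge, the resulting bounds on baryon number transfer and the proof of their optimality are new.

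## 2. INCLUSIVE SPECTRA IN A MULTICHANNEL CHAIN

Consider one chain of length $Y=2\ln(\sqrt s/m_N)$ between hadrons $A$ and $A'$. Let $a$ be the rapidity distance from $A$.

Between two emissions the chain is in a state $i$. This state specifies the strings, quark flavours and junction lines which cross that rapidity, and it carries baryon number $\Phi_i$. The three mechanisms of Ref. [4] correspond to states with an SJ accompanied by two, one or no quarks. We denote by $\bar i$ the state with all lines reversed, so that $\Phi_{\bar i}=-\Phi_i$.

The cross section for emitting hadrons $h_1,\dots,h_m$ at $0<a_1<\dots<a_m<Y$ is

$$
g_A(i_0)\,e^{\beta_{i_0}a_1}\,V_{h_1}(i_0,i_1)\,e^{\beta_{i_1}(a_2-a_1)}\cdots V_{h_m}(i_{m-1},i_m)\,e^{\beta_{i_m}(Y-a_m)}\,g_{A'}(\bar i_m)\,da_1\cdots da_m , \tag{1}
$$

summed over the states. The $\beta_i$ are real, and $g$ and $V$ are non-negative. Charge conjugation and the equivalence of the two ends of the chain are imposed as

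$$
\beta_{\bar i}=\beta_i,\qquad g_{\bar A}(i)=g_A(\bar i),\qquad V_{\bar h}(\bar i,\bar j)=V_h(i,j)=V_h(\bar j,\bar i). \tag{2}
$$

In particular, a line has no label recording which beam it came from. Baryon number is conserved at each vertex:

$$
V_h(i,j)=0\quad\text{unless}\quad \Phi_i-\Phi_j=B_h,\qquad B_h=0,\pm1 . \tag{3}
$$

We take the number of states to be finite but arbitrary, and any state to be reachable from any other. There are no further assumptions on the chain. Any number of SJ pairs is allowed, as is any mixing of junction states with ordinary reggeons.

Let $\Sigma_{AA'}(Y)$ be the total one-chain cross section. Its leading term in $pp$ collisions is the pomeron, $\sigma_P\propto e^{\Delta Y}$ with $\Delta=\alpha_P-1$. We need three further quantities.

The first is the relative difference of the cross sections,

$$
\delta(Y)=\frac{\Sigma_{\bar pp}(Y)-\Sigma_{pp}(Y)}{2\sigma_P(Y)} . \tag{4}
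$$

The second is the net density $n_h(a)=\rho_h(a)-\rho_{\bar h}(a)$. Here $\rho_h(a)$ is the rapidity density of $h$ in one chain at distance $a$ from an incident proton, for $Y\to\infty$. Its central value is $\rho_h=\rho_h(\infty)$. Sums over all baryon species are written without an index. Thus $n(a)$ is the net baryon density, and $\rho$ is the central density of baryons, equal to that of antibaryons.

The third is the baryon balance function [18] in the central region, together with its tail:

$$
\mathcal B(\ell)=-\frac1{2\rho}\sum_{h,h'}B_hB_{h'}\,\rho_{hh'}(\ell),\qquad T(\ell)=2\int_\ell^\infty\mathcal B(\ell')\,d\ell' . \tag{5}
$$

Here $\rho_{hh'}(\ell)$ is the density of pairs at separation $\ell$. The function $T(\ell)$ is the fraction of the antibaryon number which is compensated at distances larger than $\ell$.

## 3. BOUNDS ON THE BARYON NUMBER TRANSFER

The statements of this section are exact consequences of Eqs. (1)–(3). They are proved in the Appendix.

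The three quantities are sums over the same $C$-odd poles $\alpha_k$, with $\kappa_k=\alpha_P-\alpha_k>0$:

$$
\delta(Y)=\sum_kd_ke^{-\kappa_kY},\qquad n(a)=\sum_kc_ke^{-\kappa_ka},\qquad T(\ell)=\sum_kf_ke^{-\kappa_k\ell}. \tag{6}
$$

Their coefficients satisfy

$$
\boxed{\;c_k^2=\rho\,\kappa_k\,d_k\,f_k,\qquad d_k\ge0,\qquad f_k\ge0,\qquad \sum_kf_k=1\;} \tag{7}
$$

where degenerate poles are counted separately.

For the SJ pole, $c_k$ is the quantity parametrized by $\varepsilon$ in Ref. [4]. Its magnitude is therefore fixed by the contributions of that pole to the cross section difference and to the balance function. An exchange absent from either of them transfers no net baryon number.

Without any knowledge of the individual poles, one has at every $a$

$$
\boxed{\;|n(a)|\le n_{max}(a)\equiv\sqrt{-\rho\,\delta'(2a)}\;} \tag{8}
$$

where $\delta'=d\delta/dY$. The transfer over a distance $a$ is thus limited by the cross section difference at the energy where $a$ is the beam rapidity. A stronger form of the bound is

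$$
\sum_h\frac{n_h(a)^2}{\rho_h}\le-\delta'(2a), \tag{9}
$$

where the sum contains one member of each particle-antiparticle pair emitted by the chain. The asymmetries of $p$, $n$, $\Lambda$, $\Xi$, $\Omega$ and the mesons are limited jointly.

Conversely, an observed transfer forces a long tail of the balance function. For all $a,\ell\ge0$,

$$
n(a+\ell/2)^2\le T(\ell)\;n_{max}(a)^2 . \tag{10}
$$

It also restricts the nature of the cross section difference. If $r$ is the fraction of $-\delta'(2a)$ due to poles which move baryon number ($f_k\neq0$), then

$$
n(a)^2\le r\;n_{max}(a)^2 . \tag{11}
$$

The value of $\delta$ at a single energy, $Y=2a_0$, limits the transfer over all larger distances:

$$
\int_{a_0}^\infty n(a)^2\,da\le\frac12\,\rho\,\delta(2a_0), \tag{12}
$$

$$
|n(a)|\le\sqrt{\rho\,\delta(2a_0)}\;\max_{k:\,c_k\ne0}\left[\sqrt{\kappa_k}\;e^{-\kappa_k(a-a_0)}\right]. \tag{13}
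$$

At fixed $\rho$ and $\delta(2a_0)$, the allowed strength of a pole vanishes as $\sqrt{\alpha_P-\alpha_k}$ when it approaches the pomeron. A rapidity-independent asymmetry cannot be obtained even as a limiting case.

These results are optimal. Take any positive numbers $\rho,\kappa_k,d_k,f_k,c_k$ which obey Eq. (7) and

$$
\rho\sum_k\frac{f_k}{\kappa_k}<1,\qquad \sum_k\frac{c_k}{\kappa_k}\le1 . \tag{14}
$$

Then there is a chain which realizes them. The first condition says that junction lines are dilute. The second says that at most one unit of baryon number is transferred. With a single pole, Eqs. (8)–(13) are all equalities.

## 4. COMPARISON WITH THE DATA

The numbers in this section are estimates, obtained by inserting published inputs in the formulas above. No fit is made. They involve three approximations:

- Multipomeron exchange is treated in the quasi-eikonal model, with independent chains.
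- Secondary $C$-even exchanges are neglected.
- The proton asymmetry is taken to represent that of all baryons.

With independent chains, absorptive corrections cancel in the inclusive cross sections [2], but they reduce $\Delta\sigma$. For equal Gaussian profiles of the even and odd exchanges, the Appendix gives

$$
\delta\simeq\frac{K\,\Delta\sigma}{2\sigma_P},\qquad K=\frac{z/2}{1-e^{-z/2}},\qquad z=\frac{2C\gamma e^{\Delta\xi}}{R^2+\alpha'\xi},\qquad \sigma_P=8\pi\gamma e^{\Delta\xi}, \tag{15}
$$

with $\xi=\ln(s/1\,{\rm GeV}^2)$. If the odd profile is wider, Eq. (15) is an upper limit on $\delta$.

We keep the parameters of Ref. [4]: $\Delta=0.139$, $C=1.5$, $\gamma=1.77$ GeV$^{-2}$, $R^2=3.18$ GeV$^{-2}$ and $\alpha'=0.21$ GeV$^{-2}$. For the difference we use the fit [19]

$$
\Delta\sigma=14.8\ {\rm mb}\ \left(s/16.0\ {\rm GeV}^2\right)^{-0.549}.
$$

Above the ISR range this is an extrapolation.

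The density $\rho$ follows from $d\sigma_{B+\bar B}/dy=2\rho\,\sigma_P$. At 900 GeV the central yields per inelastic event are 0.162 for $p+\bar p$, 0.095 for $\Lambda+\bar\Lambda$ and 0.010 for $\Xi^-+\bar\Xi^+$, and $\sigma_{inel}\approx52$ mb [20]. With isospin symmetry and $\Sigma^++\Sigma^-=0.6\Lambda$ [4], the total yield is 0.50 and $\rho\approx0.11$. At 7 TeV the $p+\bar p$ yield is 0.25 and $\sigma_{inel}\approx73$ mb [20], which gives $\rho\approx0.14$ for the same composition. We use $\rho=0.125$. The spread changes the bounds by about 6%.

In $pp$ collisions at $y=0$ both beams contribute, so that

$$
A=\frac{N_B-N_{\bar B}}{N_B+N_{\bar B}}=\frac{n(Y/2)}{\rho}\le A_{max}=\sqrt{-\delta'(Y)/\rho}. \tag{16}
$$

Table 1 compares this limit with the data from 53 GeV to 7 TeV. The limit falls by a factor of 20 over this range, and all points respect it. At ISR and RHIC the measured values are close to it, although no asymmetry enters its calculation.

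We turn to the two values of $\varepsilon$. The H1 quantity $A_B=2(N_p-N_{\bar p})/(N_p+N_{\bar p})$ equals $n/\rho$ at $a\approx7.47$. We apply Eq. (13) at $\sqrt s=53$ GeV, where $\Delta\sigma$ has been measured, so that $a_0=4.03$ and $\delta=0.017$. If the transfer falls at least as fast as $e^{-a/2}$, as it does for $\alpha_{SJ}=0.5$, the bracket in Eq. (13) is largest at $\kappa=0.5$. Hence

$$
A_B\le\sqrt{\frac{0.5\times0.017}{0.125}}\;e^{-1.72}=4.7\% . \tag{17}
$$

The calculation of Ref. [4] gives 2.9% for $\varepsilon=0.05$ and 7.7% for $\varepsilon=0.2$. Only the first is compatible with Eq. (17), and linear interpolation gives

$$
\varepsilon\lesssim0.11 . \tag{18}
$$

The alternative explanation of the H1 result was a pole with $\alpha_{SJ}=1$, that is $\kappa=0.139$. By Eq. (7), such a pole gives the central value $A_B=8\%$ only if

$$
f\times\frac{d\,e^{-2\kappa a_0}}{\delta(2a_0)}=\frac{\rho A_B^2\,e^{2\kappa(a-a_0)}}{\kappa\,\delta(2a_0)}\approx0.9 . \tag{19}
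$$

Neither factor on the left can exceed one. About 90% of the one-chain cross section difference at ISR would then have to be independent of energy, contrary to the observed fall of $\Delta\sigma$. In addition, about 90% of the antibaryons would be compensated at a mean distance of seven units. This agrees with the conclusion which ALICE [6] reached by direct measurement.

Finally, we use the measured transfer to make a prediction. In $pp$ collisions at 200 GeV, STAR finds $0.025\pm0.004$ net protons per unit rapidity, including weak decays, for events with $\sigma_{NSD}=30\pm3.5$ mb [21]. We double this yield to include neutrons and use $d\sigma_{B-\bar B}/dy=2n\sigma_P$. The result is

$$
n(5.36)=0.010\pm0.002,\qquad n(5.36)/n_{max}(5.36)=0.63\pm0.13 . \tag{20}
$$

This ratio is smaller than $A/A_{max}$ in Table 1, because the baryon density at this energy is still 20% below $\rho$. That difference indicates the size of the neglected $C$-even terms. The errors quoted here and below are experimental only.

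With $n_{max}(4.03)=0.0365$, Eq. (10) gives

$$
T(2.66)\ge0.07\pm0.03 . \tag{21}
$$

This prediction assumes no value of $\alpha_{SJ}$ and needs no extrapolation of $\Delta\sigma$. It can be tested in $pp$ collisions with baryon identification over a wide rapidity range.

In the same way, Eq. (11) gives $r\ge0.39\pm0.16$ at 200 GeV. The ALICE point at 900 GeV gives the weaker limit $r\ge0.16\pm0.12$. Within our approximations, $\Delta\sigma$ cannot be due entirely to a reggeon which moves flavour and no baryon number.

## 5. CONCLUSIONS

In any chain of the form (1)–(3), the strength of baryon number transfer is tied to other observables by Eq. (7) and bounded by Eq. (8). The bound cannot be improved without further information. It supplies a constraint on the normalization which was left free in Refs. [4, 10, 11].

With standard absorptive corrections, the bound allows $\varepsilon=0.05$ and rejects $\varepsilon=0.2$. The observed transfer is a large fraction of the maximum, and this implies the long-range baryon-antibaryon correlation (21). A shorter correlation would contradict the factorized pole description of the transfer, whatever the intercept.

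The exact results concern the multi-Regge chain and are not derived from the QCD Lagrangian. They do not cover $C$-odd singularities with negative residues, apart from the absorptive cuts included in Eq. (15). They do not fix $\alpha_{SJ}$, and they apply equally to transfer by a junction and by a valence quark. The numerical values also neglect energy sharing between chains. A measurement of the tail of the baryon balance function would test these assumptions directly.

## APPENDIX. DERIVATION OF THE BOUNDS AND ABSORPTIVE CORRECTIONS

**Transfer matrix.** Put $M={\rm diag}(\beta_i)+\sum_hV_h$, and let $\mathcal C$ be the matrix of the map $i\to\bar i$. Equation (2) gives

$$
\mathcal CV_h\mathcal C=V_{\bar h}=V_h^T . \tag{22}
$$

Hence $M$ is real, symmetric and commutes with $\mathcal C$. Summing and integrating Eq. (1) produces the expansion of $e^{MY}$ in powers of the $V_h$, so

$$
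\Sigma_{AA'}=g_A\cdot e^{MY}\mathcal Cg_{A'} .
$$

The matrix $M$ is irreducible and has non-negative off-diagonal elements. By the Perron-Frobenius theorem, its largest eigenvalue $\Delta$ is simple and has a strictly positive unit eigenvector $\psi$. Uniqueness gives $\mathcal C\psi=\psi$. Thus $H=\Delta-M$ is non-negative, and it is strictly positive on $\mathcal C$-odd vectors.

Write $g_p=(g_p\cdot\psi)(u_++u)$, with $u_+$ even and $u$ odd. We have $\Sigma_{\bar pp}=g_p\cdot e^{MY}g_p$, $\Sigma_{pp}=g_p\cdot e^{MY}\mathcal Cg_p$ and $\sigma_P=(g_p\cdot\psi)^2e^{\Delta Y}$. Therefore

$$
\delta(Y)=u\cdot e^{-HY}u . \tag{23}
$$

An inclusive density is obtained by inserting $V_h$ at the given rapidity. Since $e^{-HL}\to\psi\psi^T$ as $L\to\infty$,

$$
\rho_h(a)=(u_++u)\cdot e^{-Ha}V_h\psi,\qquad \rho_h=\psi\cdot V_h\psi,\qquad \rho_{hh'}(\ell)=\psi\cdot V_he^{-H\ell}V_{h'}\psi . \tag{24}
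$$

The vector $w_h=(V_h-V_h^T)\psi$ is odd by Eq. (22), so

$$
n_h(a)=u\cdot e^{-Ha}w_h . \tag{25}
$$

For any real vector $x$, put $t_i=x_i/\psi_i$. Then

$$
x\cdot Hx=\frac12\sum_h\sum_{i,j}\psi_iV_h(i,j)\psi_j\,(t_i-t_j)^2 . \tag{26}
$$

To see this, replace $\sum_hV_h$ by $M$, which is allowed because terms with $i=j$ vanish. Expanding the square and using $M\psi=\Delta\psi$ then gives $\Delta\,x\cdot x-x\cdot Mx$.

**Proof of Eqs. (6) and (7).** Let $W=\sum_hB_hV_h$, which is antisymmetric, and let $\Phi={\rm diag}(\Phi_i)$. Equation (3) states that $W=\Phi M-M\Phi$. In terms of the odd vector $\phi=\Phi\psi$, this gives

$$
W\psi=H\phi,\qquad \phi\cdot H\phi=\frac12\sum_hB_h^2\rho_h=\rho . \tag{27}
$$

The second relation is Eq. (26) with $t_i=\Phi_i$.

The sum of $w_h$ over baryons is $W\psi$. Equations (5), (24) and (25) therefore give

$$
n(a)=u\cdot He^{-Ha}\phi,\qquad \mathcal B(\ell)=\frac{\phi\cdot H^2e^{-H\ell}\phi}{2\rho},\qquad T(\ell)=\frac{\phi\cdot He^{-H\ell}\phi}{\rho}. \tag{28}
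$$

Let $\chi_k$ be an orthonormal basis of odd eigenvectors, $H\chi_k=\kappa_k\chi_k$. Expanding Eqs. (23) and (28) yields Eq. (6), with

$$
d_k=(u\cdot\chi_k)^2,\qquad c_k=\kappa_k(u\cdot\chi_k)(\phi\cdot\chi_k),\qquad f_k=\frac{\kappa_k(\phi\cdot\chi_k)^2}{\rho}. \tag{29}
$$

These expressions satisfy Eq. (7). The sum rule $\sum f_k=1$ is the second relation of Eq. (27).

**Proof of Eqs. (8) and (10)–(13).** By Eq. (7),

$$
|c_k|\,e^{-\kappa_k(a+\ell/2)}=\left(\rho\kappa_kd_ke^{-2\kappa_ka}\right)^{1/2}\left(f_ke^{-\kappa_k\ell}\right)^{1/2}.
$$

Summing over $k$ and applying the Cauchy-Schwarz inequality gives Eq. (10). The case $\ell=0$ is Eq. (8). Restricting the sum at $\ell=0$ to poles with $f_k\ne0$ gives Eq. (11). Integrating the square of Eq. (8) gives Eq. (12).

The same inequality also gives

$$
\sum_k\frac{|c_k|\,e^{-\kappa_ka_0}}{\sqrt{\kappa_k}}\le\sqrt{\rho\,\delta(2a_0)} .
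$$

Multiplying the $k$-th term by $\sqrt{\kappa_k}\,e^{-\kappa_k(a-a_0)}$ and bounding this factor by its maximum gives Eq. (13).

**Proof of Eq. (9).** Take $x=e^{-Ha}u$. Equation (25) becomes

$$
n_h(a)=\sum_{i,j}\psi_iV_h(i,j)\psi_j\,(t_i-t_j).
$$

The weights $\psi_iV_h(i,j)\psi_j$ are non-negative and add up to $\rho_h$. Hence

$$
\frac{n_h(a)^2}{\rho_h}\le\sum_{i,j}\psi_iV_h(i,j)\psi_j\,(t_i-t_j)^2 . \tag{30}
$$

The right side is the same for $h$ and $\bar h$. By Eq. (26), its sum over one member of each pair is at most $x\cdot Hx=-\delta'(2a)$.

**Optimality.** Let the numbers in Eq. (14) be given. Take a state $0$ with $\Phi=0$, and conjugate states $\pm k$ with $\Phi=\pm1$. Define

$$
\psi_{\pm k}^2=\frac{\rho f_k}{2\kappa_k},\qquad \psi_0^2=1-\rho\sum_k\frac{f_k}{\kappa_k},\qquad v_k=\frac{\kappa_k\psi_k}{\psi_0}. \tag{31}
$$

Use one baryon species, whose only non-zero vertices are $V_B(k,0)=V_B(0,-k)=v_k$, and put $V_{\bar B}=V_B^T$. Set $\beta_{\pm k}=\Delta-\kappa_k$ and $\beta_0=\Delta-2\sum_kv_k\psi_k/\psi_0$. Then Eqs. (2) and (3) hold, and $M\psi=\Delta\psi$.

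The odd eigenvectors of $H$ are $(|k\rangle-|{-k}\rangle)/\sqrt2$, with eigenvalues $\kappa_k$. The central baryon density is $2\sum_k\kappa_k\psi_k^2=\rho$, and Eq. (29) returns the given $f_k$.

For the proton choose

$$
g_p(k)=\sqrt{2d_k},\qquad g_p(-k)=0,\qquad g_p(0)=\frac1{\psi_0}\Big(1-\sum_k\frac{c_k}{\kappa_k}\Big)\ge0 .
$$

Since $\sqrt{2d_k}\,\psi_k=c_k/\kappa_k$, we have $g_p\cdot\psi=1$. Equation (29) then returns the given $d_k$ and $c_k$.

**Absorptive corrections.** Let the eikonals for $\bar pp$ and $pp$ be $\Omega=\Omega_+\pm\Omega_-$, with $\int\Omega_+d^2b=\sigma_P$ and $\int\Omega_-d^2b=\sigma_P\delta$. In the quasi-eikonal model, the cross section for $m$ cut chains and the total cross section are

$$
\sigma_m=\frac1C\int d^2b\,\frac{(C\Omega)^m}{m!}e^{-C\Omega},\qquad \sigma_{tot}=\frac2C\int d^2b\,\left(1-e^{-C\Omega/2}\right). \tag{32}
$$

Since $\sum_mm\sigma_m=\int\Omega\,d^2b$, the inclusive cross sections are those of one chain. Pairs from different chains enter Eq. (5) through the product of two net densities, which vanishes in the central limit. The balance function is therefore unchanged.

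Take $C\Omega_+=ze^{-b^2/4\lambda}$, with $\lambda=R^2+\alpha'\xi$, and $\Omega_-\propto e^{-b^2/4\nu\lambda}$. Using $\sinh x\ge x$ and substituting $\tau=e^{-b^2/4\nu\lambda}$, we find

$$
\Delta\sigma=\frac4C\int d^2b\;e^{-C\Omega_+/2}\sinh\frac{C\Omega_-}2\;\ge\;2\sigma_P\delta\int_0^1d\tau\,e^{-z\tau^\nu/2}. \tag{33}
$$

The two sides differ only at third order in $\Omega_-$. The last integral equals $1/K$ at $\nu=1$ and increases with $\nu$. This gives Eq. (15) and the statement after it. A much narrower odd profile, $\nu=1/2$, would raise the limit (17) by 17%.

**Dependence on the short-range dynamics.** Equation (1) uses exponential propagators down to zero separation, where thresholds and resonance decays modify them. Suppose instead only that one factorized odd pole describes $\delta$ and $n$, and also describes $\mathcal B(\ell)$ for $\ell\ge\ell_0$. Suppose further that $\mathcal B(\ell)\ge0$ at smaller separations.

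If $v$ is the pomeron-reggeon Mueller vertex for baryon number, factorization gives $c^2=d\,v^2$ and $\mathcal B(\ell)=v^2e^{-\kappa\ell}/2\rho$. The equality $c^2=\rho\kappa df$ is then unchanged, and so is Eq. (10) for $\ell\ge\ell_0$.

Baryon number conservation gives $T(\ell_0)\le T(0)=1$, so that $f\le e^{\kappa\ell_0}$. The upper limits on $n$ are weakened by at most a factor $e^{\kappa\ell_0/2}$. For $\ell_0=1$, the limit (17) becomes 6.0%. It reaches the value corresponding to $\varepsilon=0.2$ only at $\ell_0\approx2$, and then only if no baryon number at all is compensated within two rapidity units.

## Table 1

The limit (16) and the measured proton asymmetry in $pp$ collisions at mid-rapidity. The ISR point is at $p_T=0.6$ GeV/c, from the cross sections quoted in Ref. [10]. The other points follow from the $\bar p/p$ ratios of Refs. [21] and [6].

| $\sqrt s$ (GeV) | $Y/2$ | $\sigma_P$ (mb) | $K$ | $\Delta\sigma$ (mb) | $\delta$ | $-\delta'/\delta$ | $A_{max}$ | $A$ (data) |
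|---|---|---|---|---|---|---|---|---|
| 53 | 4.03 | 52.2 | 2.04 | 0.87 | $1.7\cdot10^{-2}$ | 0.63 | 0.29 | $0.24\pm0.11$ |
| 200 | 5.36 | 75.6 | 2.43 | 0.20 | $3.2\cdot10^{-3}$ | 0.62 | 0.126 | $0.10\pm0.03$ |
| 900 | 6.87 | 115 | 3.08 | 0.039 | $5.2\cdot10^{-4}$ | 0.60 | 0.050 | $0.022\pm0.008$ |
| 7000 | 8.92 | 203 | 4.56 | 0.0041 | $4.6\cdot10^{-5}$ | 0.58 | 0.015 | $0.005\pm0.008$ |
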